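\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nul}{\texttt{null}}
\newcommand{\qed}{\hfill $\square$ \smallbreak}
\newenvironment{proof}{\noindent{\bf Proof:}}{\qed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Deterministic Consensus in Linear Time and Communication:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chlebus, Kowalski, and Olkowski showed that $n$ synchronous nodes, of which at most $t<\frac n5$ may crash, can solve binary consensus deterministically in $\cO(t+\log n)$ rounds with $\cO(n+t\log t)$ one-bit messages.
We give a short proof of this theorem, with the same resilience and communication bound and with at most $16t$ rounds.
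The proof needs no eigenvalues and no information about the connectivity of the surviving network.
Its only outside ingredient is Hoeffding's inequality.

\medskip
\noindent
\textbf{Keywords:} crash failure, consensus, bit complexity, sampler, probabilistic method
\end{abstract}

\section{Introduction}
\label{sec:introduction}

We study binary consensus in a synchronous complete network of $n$ nodes, up to $t$ of which may crash.
A deterministic solution needs $\Omega(t)$ rounds and $\Omega(n)$ messages, and the question is for which~$t$ one algorithm can meet both bounds.
The main theorem of Chlebus, Kowalski, and Olkowski~\cite[Theorem~7]{CKO} says that $\cO(t+\log n)$ rounds and $\cO(n+t\log t)$ one-bit messages suffice whenever $t<\frac n5$.
Communication is thus linear up to $t=\cO(\frac{n}{\log n})$.

Our contribution is a simpler proof, stated as Theorem~\ref{thm:main} below.
We keep the outline of~\cite{CKO}: a committee of $5t$ nodes floods the value~$1$, the members that pass a test of logarithmic length decide, and all other nodes ask for the decision.
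We replace the second and third steps, where almost all the work of that proof lies.

The test in~\cite{CKO} counts the messages that a node receives.
Agreement then requires showing that the nodes that pass were connected to each other during flooding.
This is done through the expansion, compactness and dense neighborhoods of Ramanujan graphs.
Our test counts only the messages that \emph{agree with the node's own value}, and demands a supermajority of them.
A value held by at most half of the committee then dies out, whatever happened during flooding.
Flooding is needed only to make non-faulty neighbors agree, so that few nodes fail the test.
Both facts follow by short inductions from the same inequality.

The decision is spread in~\cite{CKO} by notifying assigned nodes, flooding a second expander, and inquiring either directly or along a family of expanders of doubling degrees, depending on whether $t^2\le n$.
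Since $\Theta(t)$ rounds are available anyway, we let each undecided node ask the committee members \emph{one at a time}, in a fixed order of its own.
Suitable orders make this cost at most $6n$ messages in every execution.

Table~\ref{tab:comparison} compares the two proofs.
Both obtain communication patterns by the probabilistic method; see \cite[Lemma~5]{CKO}.
The further theorems of~\cite{CKO}, on larger~$t$, gossiping, checkpointing, Byzantine faults and the single-port model, are not treated here.

\begin{table}[t]
\centering
\small
\begin{tabular}{|l|l|l|}
\hline
 & proof in \cite{CKO} & this proof\\
\hline\hline
crashes & $t<n/5$ & $t<n/5$\\
rounds & $\cO(t+\log n)$ & at most $16t$\\
one-bit messages & $\cO(n+t\log t)$ & $\cO(n+t\log t)$\\
\hline
auxiliary statements & 6 theorems, 8 lemmas, 1 proposition & 6 lemmas\\
\hline
outside results & existence of Ramanujan graphs, & Hoeffding's inequality\\
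 & Expander Mixing Lemma, & \\
 & Alon--Chung bound, & \\
 & spectral bound on edge expansion & \\
\hline
\end{tabular}
\caption{\label{tab:comparison} What the two proofs establish and what they depend on.}
\end{table}

\paragraph{Previous work.}

Galil, Mayer, and Yung~\cite{GMY} achieved $\cO(n)$ bits at the price of exponential time.
Chlebus, Kowalski, and Strojnowski~\cite{CKS} achieved $\cO(t)$ rounds with $\cO(n\log^2 n)$ bits for $t<\frac n3$.
They introduced local probing, which is the test used in~\cite{CKO}.
Our committee, our flooding step and the substance of Lemma~\ref{lem:flooding} are taken from~\cite{CKO}.
We know of no earlier proof of the theorem other than the one given there.

\paragraph{Related work.}

The tools that we combine have known origins.
Shrinking a minority by repeated local voting on a sparse graph goes back to the compressors used by Pippenger~\cite{Pippenger} and by Dwork, Peleg, Pippenger, and Upfal~\cite{DPPU}, and Lemma~\ref{lem:lists} is a statement of that kind.
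Upfal~\cite{Upfal} showed that repeatedly discarding the nodes of an expander that have many faulty or discarded neighbors removes few nodes.
Lemma~\ref{lem:survival} follows his argument.
The closest relative of our test is the procedure \textsc{FixOutliers} of Kowalski and Olkowski~\cite{KO}, in which a node falls silent if it hears from few neighbors and otherwise takes a median.
They analyze it spectrally and apply it to load balancing and randomized consensus.
Lewis-Pye~\cite{LP} uses fixed samples of constant size in a recursive algorithm for Byzantine agreement in which a small fraction of the nodes may decide wrongly.
Giving each processor its own permutation, chosen by the probabilistic method, is an idea of Anderson and Woll~\cite{AW} for the Write-All problem.
Georgiou, Kowalski, and Shvartsman~\cite{GKS} used such permutations in gossiping.

\paragraph{General perspective.}

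For background on consensus and its lower bounds, see Attiya and Welch~\cite{AttiyaWelch}.
Expanders are surveyed by Hoory, Linial, and Wigderson~\cite{HLW}.

\section{Technical Preliminaries}
\label{sec:preliminaries}

We work in the multi-port model of~\cite{CKO}.
The nodes are named $1,\ldots,n$, they know $n$ and~$t$, and they start together.
In a round, a node sends messages to any nodes it chooses, possibly including itself, then receives the messages sent to it in this round, and then updates its state.

An adversary may crash up to $t$ nodes.
If a node crashes in a round, then an arbitrary subset of its messages of that round is delivered, and it takes no further steps.
A node is \emph{operational} until it crashes, and it is \emph{non-faulty} if it never crashes.
We count rounds and messages, including the messages sent by or to faulty nodes.
Local computation is not charged.

\paragraph{Algorithmic problem.}

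In \emph{consensus}, every node has an input bit and may irrevocably decide on a bit.
Every non-faulty node must decide (\emph{termination}), every decision must be the input of some node (\emph{validity}), and all decisions must be equal, including those of nodes that crash later (\emph{agreement}).
If $t=0$ then node~$1$ can simply announce its input, so we assume $1\le t<\frac n5$.

\paragraph{Notation.}

Put $m=5t$, so that $m<n$.
As in~\cite{CKO}, the nodes in $L=\{1,\ldots,m\}$ are called \emph{little}.
At most $\frac m5$ of them are faulty.
We fix the constant $d=8\cdot 33\cdot 40$, without trying to optimize it.
We use Hoeffding's inequality~\cite{Hoeffding} in this form: if $X$ is the number of successes in $d$ independent trials, each with success probability~$x$, then $\Pr[X\ge (x+a)d\,]\le e^{-2a^2d}$ for every $a>0$.

\section{Lists and Orders}
\label{sec:lists}

Each little node $p$ will have a \emph{list} $W_p$ of $d$ little nodes.
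A list may contain repetitions, and its entries are always counted with multiplicity.
For $S\subseteq L$, the nodes whose lists over-represent~$S$ form the set
\[
\Gamma(S)=\Bigl\{\,p\in L : \text{at least } \Bigl(\frac{|S|}{m}+\frac18\Bigr)d \text{ entries of } W_p \text{ are in } S\,\Bigr\}.
\]

\begin{lemma}
\label{lem:lists}
There are lists such that $|\Gamma(S)|\le \frac15|S|$ for every $S\subseteq L$ with $|S|\le\frac m2$.
\end{lemma}

\begin{proof}
Choose all entries independently and uniformly from~$L$.
The set $\Gamma(\emptyset)$ is always empty.
Fix a set $S$ of size $s$, where $1\le s\le\frac m2$, and put $x=\frac sm$.
The events $p\in\Gamma(S)$, for $p\in L$, are independent and have the same probability~$\rho$.
Hoeffding's inequality gives $\rho\le e^{-d/32}$.
A union bound over the sets of $\frac d8$ positions in a list gives $\rho\le 2^d x^{d/8}$.
Together they yield
\[
\rho^{33}=\rho^{32}\cdot\rho\le e^{-d}\,2^d x^{d/8}\le x^{d/8},
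\qquad\text{and so}\qquad \rho\le x^{40}.
\]
If $S$ violates the claim, then $\Gamma(S)$ contains some $k=\lceil \frac s5\rceil$ nodes.
Since $k\le s\le\frac m2$, we have $\binom mk\le\binom ms\le(e/x)^s$.
The probability that some set of size~$s$ violates the claim is therefore at most
\[
\binom ms\binom mk x^{40k}\le \Bigl(\frac ex\Bigr)^{2s}x^{8s}=(e^2x^6)^s\le\Bigl(\frac{e^2}{64}\Bigr)^s<8^{-s}.
\]
These bounds sum to less than~$1$ over $s\ge1$.
\end{proof}

Each of the $n$ nodes $p$ will also have an \emph{order} $\pi_p(1),\ldots,\pi_p(m)$, which is a permutation of~$L$.
For $B\subseteq L$, let $a_p(B)$ be the length of the longest prefix of $\pi_p$ that consists of nodes in~$B$.

\begin{lemma}
\label{lem:orders}
There are orders such that $\sum_{p=1}^n a_p(B)\le 2n$ for every $B\subseteq L$ with $|B|\le\frac m4$.
\end{lemma}

\begin{proof}
Choose the orders independently and uniformly.
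If $|B|\le\frac m4$, then $\Pr[a_p(B)\ge j]\le(|B|/m)^j\le4^{-j}$, and hence $\E\bigl[2^{a_p(B)}\bigr]\le\sum_{j\ge0}2^j4^{-j}=2$.
By independence,
\[
\E\Bigl[\;\sum_{B:\,|B|\le m/4}2^{\,a_1(B)+\cdots+a_n(B)}\Bigr]\le 2^m\cdot2^n\le2^{2n}.
\]
For some choice of orders the sum in brackets is at most $2^{2n}$, and then so is each of its terms.
\end{proof}

We fix the lexicographically first lists and orders that satisfy these two lemmas.
They depend only on $n$ and~$t$, so every node can compute them without communication or randomness.
The lemmas cover all sets $S$ and $B$ of the stated sizes at once, so they apply also to sets that the adversary determines during an execution.

\section{Consensus with Crashes}
\label{sec:consensus}

Figure~\ref{fig:algorithm} gives the whole algorithm, which we call \textsc{Flood-Filter-Ask}.
Two little nodes are \emph{neighbors} if either one occurs in the list of the other.
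Each node $p$ keeps a variable $v_p\in\{0,1,\nul\}$.
We say that $p$ \emph{holds} a bit $b$ if $p$ is operational and $v_p=b$.

\begin{figure}[t]
\hrule
\medskip
\texttt{Algorithm} \textsc{Flood-Filter-Ask}
\medskip
\hrule
\medskip

\texttt{if} $p$ is little \texttt{then} $v_p\gets$ the input of $p$ \texttt{else} $v_p\gets\nul$

\begin{description}[itemsep=4pt,leftmargin=1.5em]

\item[\sf Part 1: Flooding.] In each of $m$ rounds, if $p$ is little:
\begin{itemize}[nosep,leftmargin=1em]
\item[] \texttt{if} $v_p=1$ and $p$ has not sent before \texttt{then} send $1$ to all neighbors
\item[] \texttt{if} a message arrives \texttt{then} $v_p\gets1$
\end{itemize}

\item[\sf Part 2: Filtering.] In each of $R=\lceil\log_5 m\rceil$ rounds, if $v_p\ne\nul$:
\begin{itemize}[nosep,leftmargin=1em]
\item[] send $v_p$ to every node whose list contains $p$
\item[] \texttt{if} in this round the bit $v_p$ arrives from fewer than $\frac58d$ entries of $W_p$ \texttt{then} $v_p\gets\nul$
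\end{itemize}
At the end of round $R$: \texttt{if} $v_p\ne\nul$ \texttt{then} decide on $v_p$

\item[\sf Part 3: Asking.] In Phase $i$, for $i=1,\ldots,m$:
\begin{itemize}[nosep,leftmargin=1em]
\item[] first round: \texttt{if} $v_p=\nul$ \texttt{then} send an inquiry to $\pi_p(i)$
\item[] second round: \texttt{if} $v_p\ne\nul$ \texttt{then} answer each inquiry of this phase with $v_p$
\item[] \phantom{second round:} \texttt{if} an answer $b$ arrives \texttt{then} $v_p\gets b$ and decide on $b$
\end{itemize}

\end{description}

\hrule
\caption{\label{fig:algorithm}
The code of node~$p$.
A node keeps running after it decides, and halts at the end of Part~3.
The round number tells an inquiry from a value, so every message is a single bit.}
\end{figure}

\subsection{Almost Everywhere Agreement}

We first show that Parts 1 and~2 make three quarters of the little nodes decide, all on the same bit.

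\begin{lemma}
\label{lem:flooding}
Any two non-faulty neighbors hold the same bit at the end of Part~1.
\end{lemma}

\begin{proof}
Suppose that a non-faulty node $p$ ends with~$1$ while a non-faulty neighbor ends with~$0$.
Then $p$ never sent, so it obtained its~$1$ from a message sent in round~$m$.
A node that sends in a round $r>1$ has received a message in round $r-1$.
Hence some node sends in each of the $m$ rounds.
This is impossible, because each of the $m-1$ little nodes other than~$p$ sends in at most one round.
\end{proof}

In the next two proofs, rounds are numbered within Part~2, and the end of round~$0$ means the end of Part~1.

\begin{lemma}
\label{lem:agreement}
All decisions made in Part~2 are equal.
\end{lemma}

\begin{proof}
One of the two bits, say $b$, is held by at most $\frac m2$ nodes at the end of round~$0$.
Let $S_r\subseteq L$ be the set of nodes that hold $b$ at the end of round~$r$.
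Part~2 only erases values, so $|S_r|\le|S_0|\le\frac m2$.
Only nodes in $S_r$ send $b$ in round $r+1$.
Each node in $S_{r+1}$ therefore has at least $\frac58d=(\frac12+\frac18)d$ entries of its list in~$S_r$.
Thus $S_{r+1}\subseteq\Gamma(S_r)$, and Lemma~\ref{lem:lists} gives
\[
|S_{r+1}|\le\tfrac15|S_r|.
\]
It follows that $|S_R|\le 5^{-R}\cdot\frac m2<1$, so no node decides on~$b$ in Part~2.
\end{proof}

\begin{lemma}
\label{lem:survival}
At most $\frac m4$ little nodes are faulty or do not decide in Part~2.
\end{lemma}

\begin{proof}
Let $F$ be the set of little nodes that crash at any time in the execution, Part~3 included.
Let $B_r$ consist of $F$ and of the non-faulty little nodes $p$ with $v_p=\nul$ at the end of round~$r$.
Then $F=B_0\subseteq B_1\subseteq\cdots\subseteq B_R$.
We show $|B_r|\le\frac m4$ by induction on~$r$, starting from $|F|\le\frac m5$.

Assume $|B_r|\le\frac m4$, and consider a node $p\in B_{r+1}\setminus F$.
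It erased its bit $b$ in some round $j\le r+1$.
An entry of $W_p$ outside $B_r$ is a non-faulty neighbor of~$p$ that had not erased its bit before round~$j$.
By Lemma~\ref{lem:flooding}, it delivered $b$ to $p$ in round~$j$.
Since $p$ erased its bit, there are fewer than $\frac58d$ such entries.
So more than $\frac38d=(\frac14+\frac18)d$ entries of $W_p$ are in~$B_r$, and $p\in\Gamma(B_r)$.
By Lemma~\ref{lem:lists},
\[
|B_{r+1}|\le|F|+|\Gamma(B_r)|\le\frac m5+\frac m{20}=\frac m4 .
\]
This completes the induction.
Every little node outside $B_R$ is non-faulty and decides in Part~2.
\end{proof}

\subsection{Spreading the Decision}

\begin{lemma}
\label{lem:spreading}
Every non-faulty node decides by the end of Part~3, and at most $6n$ messages are sent in that part.
\end{lemma}

\begin{proof}
Let $B$ be the set of little nodes that are faulty or do not decide in Part~2.
Lemma~\ref{lem:survival} gives $|B|\le\frac m4$.
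Take any node~$p$ and put $i=a_p(B)+1$, so that $i\le m$.
The node $\pi_p(i)$ is outside~$B$, so it answers every inquiry that it receives.
Hence $p$ has decided or crashed by the end of Phase~$i$, and it sends at most $i$ inquiries in all.
By Lemma~\ref{lem:orders}, the total number of inquiries is at most $\sum_{p=1}^n(a_p(B)+1)\le3n$.
Each inquiry causes at most one answer.
\end{proof}

\subsection{Consensus for Few Crashes}

\begin{theorem}
\label{thm:main}
For all $n$ and $t$ with $1\le t<\frac n5$, the deterministic algorithm \textsc{Flood-Filter-Ask} solves binary consensus in the presence of up to $t$ crashes.
It takes at most $16t$ rounds and sends $\cO(n+t\log t)$ one-bit messages.
\end{theorem}

\begin{proof}
Every bit stored in a variable $v_p$ is an input or a copy of a bit stored earlier, which gives validity.
The decisions of Part~2 are equal by Lemma~\ref{lem:agreement}, and each decision of Part~3 copies an earlier decision, which gives agreement.
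Lemma~\ref{lem:spreading} gives termination.

The number of rounds is $m+R+2m=15t+\lceil\log_5(5t)\rceil$.
This is at most $16t$, because $5t\le5^t$.

The lists have $dm$ entries altogether.
Each entry accounts for at most two messages in Part~1, one in each direction, and for at most one message in each round of Part~2.
With Lemma~\ref{lem:spreading}, the number of messages is at most
\[
dm(2+R)+6n=\cO(n+t\log t),
\]
as claimed.
\end{proof}

\section{Discussion}

Parts 1 and~3 send $\cO(n)$ messages throughout the range $t<\frac n5$.
The term $t\log t$ now comes only from the repetitions in Part~2, whereas in~\cite{CKO} it arises both in probing and in spreading.
To obtain linear time and communication in the whole range, it would suffice to achieve the conclusions of Lemmas~\ref{lem:agreement} and~\ref{lem:survival}, with valid decisions, in $\cO(t)$ rounds and with $\cO(t)$ bits.
We leave this open.

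The lists and orders of Section~\ref{sec:lists} are found by exhaustive search.
It would be useful to have a polynomial-time construction of orders with the property in Lemma~\ref{lem:orders}, even with a larger constant in place of~$2$.

\end{document}
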